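\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\sech}{sech}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}

\title[Small Whitham solitary waves]{A short proof of the existence and spectral stability of small Whitham solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Stefanov and Wright that equations of Whitham type have small, spectrally stable solitary waves close to the KdV soliton. Both halves of the theorem rest on one identity, which writes the constrained second variation of the KdV energy as a sum of squares. The proof uses no compactness, no eigenvalue counts and no instability index theory, and the symbol need not be bounded.
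\end{abstract}
\maketitle

\section{Introduction}

Whitham's equation \cite{W},
\begin{equation}\label{whitham}
u_t+\mathcal{W}u_x+2uu_x=0,\qquad \widehat{\mathcal{W}u}(k)=\sqrt{\frac{\tanh k}{k}}\,\hat u(k),
\end{equation}
couples the nonlinearity of the Korteweg--de Vries (KdV) equation with the exact phase speed of linear gravity waves. It belongs to the family
\begin{equation}\label{eq}
u_t+(Lu+n(u))_x=0,\qquad \widehat{Lf}(k)=m(k)\hat f(k),
\end{equation}
which is our subject. A function $u=w(x-\nu t)$ solves \eqref{eq} whenever
\begin{equation}\label{tw}
(\nu-L)w=n(w).
\end{equation}

Periodic waves of \eqref{whitham} were found by Ehrnstr\"om and Kalisch \cite{EK}, and small solitary waves by Ehrnstr\"om, Groves and Wahl\'en \cite{EGW}, who used constrained minimization. Stefanov and Wright \cite{SW} obtained small solitary waves of \eqref{eq} with prescribed speed, estimated their distance from the KdV soliton, and proved that they are spectrally stable. This is the theorem that we reprove. Later constructions for \eqref{whitham} use center manifolds \cite{TWW} or limits of periodic waves \cite{ENW}. They reach large amplitudes, but they concern existence for the specific Whitham symbol. Cadiot \cite{C} proved the spectral stability of particular waves with computer assistance.

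The proof in \cite{SW} adapts the long wave rescaling of Friesecke and Pego \cite{FP}, and inverts the limiting linearization by compactness and the Fredholm alternative. For stability, it takes the spectrum of a Schr\"odinger operator as known, follows the bottom of that spectrum under the perturbation by a resolvent expansion and min-max formulas, and finds the sign of a Vakhitov--Kolokolov quantity. It then applies the index theorem of Lin and Zeng \cite{LZ}.

We keep the rescaling and replace the other steps by the identity
\begin{equation}\label{id}
\int_\R \Big(f'^2+f^2-3\sech^2(x/2)f^2\Big)\,dx=\int_\R (h'^2+h^2)\,dx,
\end{equation}
in which $f=g'-\tanh(x/2)g$, $h=g'+\tanh(x/2)g$, and $g\in H^2(\R)$ is arbitrary. It gives the coercivity of the KdV quadratic form directly. This single inequality inverts the linearization, and so yields existence. It also survives the perturbation, and so yields stability. Apart from calculus and basic Hilbert space facts, we need only Plancherel's theorem, Young's convolution inequality and the contraction principle.

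Several ingredients have earlier sources. The coercivity inequality is classical, going back to Benjamin, Bona and Weinstein \cite{Be,Bo,We}, and is usually proved by spectral and variational arguments. The pair $f,h$ comes from linearizing the two Miura maps \cite{Mi} at a kink. These maps were applied to soliton stability by Merle and Vega \cite{MV} and by Buckmaster and Koch \cite{BK}, and linearized B\"acklund transformations appear in Mizumachi \cite{Miz}. Thus \eqref{id} may well be familiar to specialists. The contraction principle was used in the scheme of \cite{FP} by Herrmann and Mikikits-Leitner \cite{HM}. The last step, from constrained positivity to spectral stability, is the usual energy argument, stated for KdV-type problems by Hakkaev, Stanislavova and Stefanov \cite[Section 3.2]{HSS}. Our contribution is the short route to that positivity, through \eqref{id} and Lemma \ref{pos}, and the use of the same inequality for existence. All of these steps are proved below.

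\subsection{Assumptions and main results}

The hypotheses are those of \cite{SW}.

\begin{assumption}\label{an}
The real function $n$ is of class $C^{2,1}$ near $0$, with $n(0)=n'(0)=0$ and $n''(0)>0$.
\end{assumption}

\begin{assumption}\label{am}
The symbol $m:\R\to\R$ is even and measurable, with $m(0)>0$. For some $k_*>0$ it is of class $C^{3,1}$ on $[-k_*,k_*]$ and satisfies
\[
m_2:=\max_{|k|\le k_*}m''(k)<0,\qquad m_1:=\sup_{k\ge k_*}m(k)<m(0).
\]
\end{assumption}

Throughout, we write
\[
a=-\frac{m''(0)}{2}>0,\qquad \gamma=-\frac{n''(0)}{m''(0)}>0,\qquad \nu_\ep=m(0)-\frac12m''(0)\ep^2 .
\]

\begin{theorem}\label{main}
Under Assumptions \ref{an} and \ref{am}, there is $\ep_0>0$ such that for $0<\ep<\ep_0$ equation \eqref{eq} has a solution $u=\ep^2W_\ep(\ep(x-\nu_\ep t))$ with $W_\ep\in H^1_{even}(\R)$ and
\[
W_\ep(x)=\frac{3}{2\gamma}\sech^2\Big(\frac x2\Big)+O_{H^1(\R)}(\ep^2).
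\]
This wave is spectrally stable in the sense of Definition \ref{def}.
\end{theorem}

\noindent{\bf Remark.} This is the main theorem of \cite{SW} (Theorem 1 there), except that the stability statement in \cite{SW} also assumes that $m$ is bounded.

\medskip

The argument carries over to periodic waves. Let $\phi_P$ be a cnoidal wave, that is, an even solution of $-\phi''+\phi-\gamma\phi^2=0$ with least period $2P$ and a crest at $0$.

\begin{theorem}\label{per}
Under Assumptions \ref{an} and \ref{am}, for every large $P$ there is $\ep_P>0$ such that for $0<\ep<\ep_P$ equation \eqref{eq} has a solution $u=\ep^2W_{P,\ep}(\ep(x-\nu_\ep t))$ with $W_{P,\ep}\in H^1_{even}(\T_P)$ and $W_{P,\ep}=\phi_P+O_{H^1(\T_P)}(\ep^2)$. It is spectrally stable under perturbations of the same period.
\end{theorem}

These conclusions are also in \cite{SW}, where orbital stability of the periodic waves is asserted as well. We do not treat nonlinear stability. Theorem \ref{per} is a supplement, proved in Section \ref{secper}, and plays no part in the proof of Theorem \ref{main}.

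\subsection{Conventions}

The norm and inner product of $L^2$ are $\|\cdot\|$ and $\dpr{\cdot}{\cdot}$, and $\perp$ always refers to $L^2$. We set $\|f\|_{H^1}^2=\|f\|^2+\|f'\|^2$, and recall that $H^1$ is an algebra which embeds in $L^\infty$. The circle $\R/2P\mathbf{Z}$ is denoted by $\T_P$. Functions are real valued in Section \ref{secex}. Constants $C$ do not depend on $\ep$, which is always small, and $O_X(\ep^p)$ denotes a term whose norm in $X$ is at most $C\ep^p$.

\section{Existence of the small waves}\label{secex}

\subsection{The rescaled equation}

Substituting $w(x)=\gamma^{-1}\ep^2U(\ep x)$ and $\nu=\nu_\ep$ in \eqref{tw} gives
\begin{equation}\label{resc}
A_\ep U=N_\ep(U),\qquad A_\ep=\frac{\nu_\ep-L_\ep}{a\ep^2},\qquad N_\ep(s)=\frac{\gamma}{a\ep^4}\,n\Big(\frac{\ep^2s}{\gamma}\Big).
\end{equation}
Here $L_\ep$ is the multiplier with symbol $m(\ep k)$. It is self-adjoint on its natural domain $D_\ep\subset L^2$, which is all of $L^2$ if $m$ is bounded. Since its symbol is real and even, it preserves real functions and even functions.

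We have $N_\ep''(s)=2n''(\ep^2s/\gamma)/n''(0)$, so Assumption \ref{an} gives
\begin{equation}\label{r}
N_\ep(s)=s^2+r_\ep(s),\qquad r_\ep(0)=0,\qquad |r_\ep'|+|r_\ep''|\le C\ep^2\ \text{ on }[-2,2].
\end{equation}
For the linear part we need the following estimate from \cite{SW}. A proof in a few lines is given in Appendix \ref{app}.

\begin{lemma}\label{symbol}
The symbol $p_\ep$ of $A_\ep$ satisfies, for all $k\in\R$,
\[
p_\ep(k)\ge1,\qquad \Big|\frac1{p_\ep(k)}-\frac1{1+k^2}\Big|\le C\ep^2 .
\]
\end{lemma}

Put $G_\ep=A_\ep^{-1}$ and $G_0=(1-\partial_x^2)^{-1}$. On both $L^2$ and $H^1$, the operator $G_\ep$ has norm at most $1$, and $G_\ep-G_0$ has norm at most $C\ep^2$.

\subsection{The quadratic form at the KdV soliton}

The limit of \eqref{resc} is $-U''+U=U^2$, which is solved by $\sigma=\frac32\sech^2(x/2)$. With $\tau=\tanh(x/2)$ we have
\begin{equation}\label{tau}
\sigma'=-\tau\sigma,\qquad \sigma=3\tau',\qquad 2\tau'=1-\tau^2,\qquad \tau''=-\tau\tau'.
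\end{equation}
Also $\frac32e^{-|x|}\le\sigma(x)\le6e^{-|x|}$, so that
\begin{equation}\label{ratio}
\sigma(y)/\sigma(x)\le4e^{-|x-y|}\qquad\text{whenever $x$ lies between $0$ and $y$.}
\end{equation}
Define
\[
Q(f)=\|f\|_{H^1}^2-2\int\sigma f^2 .
\]

\begin{lemma}\label{key}
There are $c_0\in(0,1)$ and $C$ such that, for every $f\in H^1(\R)$,
\begin{equation}\label{coer}
Q(f)\ge c_0\|f\|_{H^1}^2-C\|f\|_{H^1}\big(|\dpr f\sigma|+|\dpr f{\sigma'}|\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f\perp\sigma,\sigma'$.

\emph{Step 1: $Q(f)$ is a sum of squares.} Since $f\perp\sigma$, we may set
\[
g(x)=\int_{-\infty}^x\frac{\sigma(y)}{\sigma(x)}f(y)\,dy=-\int_x^\infty\frac{\sigma(y)}{\sigma(x)}f(y)\,dy .
\]
Apply \eqref{ratio} to the first integral if $x\le0$ and to the second if $x\ge0$. This gives $|g|\le4e^{-|\cdot|}*|f|$, so $g\in L^2$. Moreover $f=g'-\tau g$, and hence $g\in H^2$. Let $h=g'+\tau g$. Then $h^2-f^2=4\tau gg'$ and $h'^2-f'^2=4g''(\tau g)'$, while $2\sigma=6\tau'$. Therefore
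\begin{align*}
(h'^2+h^2)&-(f'^2+f^2-2\sigma f^2)\\
&=4\tau g'g''+4\tau'gg''+6\tau'g'^2+(4\tau-12\tau\tau')gg'+6\tau^2\tau'g^2\\
&=\big(2\tau g'^2+4\tau'gg'+2\tau^3g^2\big)',
\end{align*}
where the last line uses $\tau''+\tau^3=\tau-3\tau\tau'$, a consequence of \eqref{tau}. Integrating, we obtain \eqref{id}, that is, $Q(f)=\|h\|_{H^1}^2$.

\emph{Step 2: $h$ controls $f$.} Since $(g/\sigma)'=h/\sigma$, there is a constant $b$ with
\[
g=b\sigma+g_0,\qquad g_0(x)=\int_0^x\frac{\sigma(x)}{\sigma(y)}h(y)\,dy .
\]
By \eqref{ratio}, $|g_0|\le4e^{-|\cdot|}*|h|$, so $\|g_0\|\le8\|h\|$. Now $f=h-2\tau g=h-2\tau g_0+2b\sigma'$ and $f\perp\sigma'$, whence $\|f\|\le\|h-2\tau g_0\|\le17\|h\|$. As $2\sigma\le3$,
\[
\|f\|_{H^1}^2\le Q(f)+3\|f\|^2\le(1+3\cdot17^2)\,Q(f).
\]
This is \eqref{coer} for $f\perp\sigma,\sigma'$, with $c_0=1/868$.

\emph{Step 3: general $f$.} Let $\|f\|_{H^1}=1$, and let $f_0$ be the $L^2$ projection of $f$ onto $\{\sigma,\sigma'\}^\perp$. Then $\|f-f_0\|_{H^1}\le C(|\dpr f\sigma|+|\dpr f{\sigma'}|)$. The form $Q-c_0\|\cdot\|_{H^1}^2$ is nonnegative at $f_0$ and Lipschitz on bounded subsets of $H^1$, so \eqref{coer} follows.
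\end{proof}

\noindent{\bf Remark.} The Miura maps $v\mapsto\frac34(1-v^2)\pm\frac32v'$ send the kink $\tau$ to the soliton $\sigma$ and to $0$. Their derivatives at $\tau$ send $g$ to $\frac32f$ and to $-\frac32h$. Thus \eqref{id} matches the second variation at the soliton with the second variation at zero.

\subsection{Construction of the localized waves}\label{secfix}

We look for a solution of $U=G_\ep N_\ep(U)$ of the form $U=\sigma+v$, with $v\in H^1_{even}$. Since $\sigma=G_0\sigma^2$, the equation reads
\begin{equation}\label{fix}
\ck v=G_0v^2+R_\ep(\sigma+v),
\end{equation}
where
\[
\ck v=v-2G_0(\sigma v),\qquad R_\ep(U)=(G_\ep-G_0)U^2+G_\ep r_\ep(U).
\]

We claim that the bounded operator $\ck$ is invertible on $H^1_{even}$. Its bilinear form $\dpr{\ck f}{\tilde f}_{H^1}=\dpr f{\tilde f}_{H^1}-2\int\sigma f\tilde f$ is symmetric, with quadratic form $Q$. The equation for $\sigma$ gives $\|\sigma\|_{H^1}^2=\int\sigma^3$, so $Q(\sigma)=-\|\sigma\|_{H^1}^2$. As is usual for indefinite forms, we test against a reflection. Write a nonzero $f\in H^1_{even}$ as $f_0+t\sigma$ with $f_0\perp\sigma$, and put $\tilde f=f_0-t\sigma\ne0$. Being even, $f_0$ is also orthogonal to $\sigma'$. Lemma \ref{key} and the parallelogram law give
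\[
\dpr{\ck f}{\tilde f}_{H^1}=Q(f_0)-t^2Q(\sigma)\ge c_0\big(\|f_0\|_{H^1}^2+\|t\sigma\|_{H^1}^2\big)\ge c_0\|f\|_{H^1}\|\tilde f\|_{H^1}.
\]
Hence $\|\ck f\|_{H^1}\ge c_0\|f\|_{H^1}$. So $\ck$ is injective with closed range, and the range is dense because $\ck$ is self-adjoint. This proves the claim.

Let $B$ be the closed ball of radius $\ep$ about $0$ in $H^1_{even}$. Functions $U,\tilde U\in\sigma+B$ take values in $[-2,2]$, and
\[
\big(r_\ep(U)-r_\ep(\tilde U)\big)'=r_\ep'(U)(U-\tilde U)'+\big(r_\ep'(U)-r_\ep'(\tilde U)\big)\tilde U' .
\]
Thus \eqref{r} and Lemma \ref{symbol} yield
\[
\|R_\ep(U)\|_{H^1}\le C\ep^2,\qquad \|R_\ep(U)-R_\ep(\tilde U)\|_{H^1}\le C\ep^2\|U-\tilde U\|_{H^1}.
\]
On $B$, the map $v\mapsto\ck^{-1}[G_0v^2+R_\ep(\sigma+v)]$ is therefore bounded by $C\ep^2$ and has Lipschitz constant at most $C\ep$. For small $\ep$ it is a contraction of $B$, and its fixed point solves \eqref{fix} and has norm at most $C\ep^2$. We obtain an even solution
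\begin{equation}\label{U}
U_\ep=G_\ep N_\ep(U_\ep)=\sigma+O_{H^1}(\ep^2)
\end{equation}
of \eqref{resc}. Taking $W_\ep=U_\ep/\gamma$ proves the existence part of Theorem \ref{main}.

\section{Proof of Theorem \ref{main}: spectral stability}

\subsection{The eigenvalue problem}\label{seclin}

In the variables $\ep t$ and $\ep(x-\nu_\ep t)$, the linearization of \eqref{eq} about the wave is $v_t=\partial_x\cl_\ep v$, where
\[
\cl_\ep=\nu_\ep-L_\ep-n'(\ep^2W_\ep)=a\ep^2(A_\ep-V_\ep),\qquad V_\ep=N_\ep'(U_\ep).
\]

\begin{definition}\label{def}
The wave is spectrally stable if the equation $\partial_x\cl_\ep z=\lambda z$ has no nonzero complex valued solution $z\in D_\ep$ with $\Re\lambda>0$.
\end{definition}

For bounded $m$ we have $D_\ep=L^2$, and this is the definition in \cite{SW}. By \eqref{r} and \eqref{U}, $V_\ep=2\sigma+O_{L^\infty}(\ep^2)$. Differentiating \eqref{U} gives $U_\ep'=G_\ep(V_\ep U_\ep')$, so $U_\ep'\in D_\ep$ and $\cl_\ep U_\ep'=0$.

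\subsection{Positivity of the linearized operator}

An element of $D_\ep$ need not lie in $H^1$, so Lemma \ref{key} does not apply to it directly. We exchange it for a nearby $H^1$ function, using square roots as in the Birman--Schwinger principle.

\begin{lemma}\label{pos}
For small $\ep$, every nonzero $z\in D_\ep$ with $z\perp U_\ep,U_\ep'$ satisfies $\dpr{\cl_\ep z}z>0$.
\end{lemma}

\begin{proof}
The form splits over real and imaginary parts, so we may take $z$ real. Normalize it so that $y=A_\ep^{1/2}z$ has $\|y\|=1$, and compare
\[
z=G_\ep^{1/2}y\qquad\text{with}\qquad f=G_0^{1/2}y .
\]
We have $\|z\|\le1$ and $\|f\|_{H^1}=1$. Lemma \ref{symbol} and the inequality $|\sqrt s-\sqrt t|\le\sqrt{|s-t|}$ give $\|f-z\|\le C\ep$. Together with \eqref{U} and $z\perp U_\ep,U_\ep'$, this shows that $|\dpr f\sigma|+|\dpr f{\sigma'}|\le C\ep$. By Lemma \ref{key},
\[
\frac{\dpr{\cl_\ep z}z}{a\ep^2}=1-\int V_\ep z^2\ge1-2\int\sigma f^2-C\ep=Q(f)-C\ep\ge c_0-C'\ep .
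\]
The constants do not depend on $z$, and the lemma follows.
\end{proof}

\subsection{Stability of the localized waves}\label{secend}

Suppose that $\partial_x\cl_\ep z=\lambda z$ with $z\in D_\ep$ and $\Re\lambda\ne0$. Then $\psi=\cl_\ep z$ lies in $H^1$. Since $\dpr z{\cl_\ep z}$ is real,
\[
(\Re\lambda)\dpr z{\cl_\ep z}=\Re\dpr{\psi'}\psi=0,\qquad
\lambda\dpr z{U_\ep}=-\dpr\psi{U_\ep'}=-\dpr z{\cl_\ep U_\ep'}=0 .
\]
Subtract a multiple of $U_\ep'$ from $z$ to obtain $z_0\perp U_\ep'$. Because $U_\ep'\perp U_\ep$ and $\cl_\ep U_\ep'=0$, we still have $z_0\perp U_\ep$ and $\dpr{\cl_\ep z_0}{z_0}=0$. Lemma \ref{pos} forces $z_0=0$. Hence $\lambda z=\partial_x\cl_\ep z_0=0$, and $z=0$. This completes the proof of Theorem \ref{main}. \qed

\subsection{The periodic waves}\label{secper}

We now prove Theorem \ref{per}. Let $\varphi=\gamma\phi_P$. Sections \ref{secfix}--\ref{secend} use only two facts about $\sigma$: it is an even, nonconstant $H^1$ solution of $-U''+U=U^2$ with values in $(0,\frac32]$, and it satisfies \eqref{coer}. So it suffices to prove \eqref{coer} on $\T_P$, with $\varphi$ in place of $\sigma$, for large $P$. Below, $I=[-P,P]$, and $o(1)$ refers to $P\to\infty$.

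In the phase plane, $\varphi$ traces a closed orbit inside the homoclinic loop of $\sigma$. It is positive and decreasing on $[0,P]$, and $\varphi(0)\to\frac32$ as the period tends to infinity. Hence $\varphi\to\sigma$ in $C^1$ on bounded intervals. If $\varphi(R)\le\frac12$ with $0<R<P$, multiplying the equation by $\varphi$ and integrating gives
\[
\frac12\int_R^P(\varphi'^2+\varphi^2)\le\int_R^P(\varphi'^2+\varphi^2-\varphi^3)=-\varphi(R)\varphi'(R).
\]
Letting $P\to\infty$ and then $R\to\infty$, we find that $\|\varphi-\sigma\|_{H^1(I)}=o(1)$.

We conclude by the standard IMS localization. Let $f\in H^1(\T_P)$ be real, with $\|f\|_{H^1}=1$ and $f\perp\varphi,\varphi'$. On $I$ put $\theta=\pi x/(2P)$, $f_1=f\cos\theta$ and $f_2=f\sin\theta$, and extend $f_1$ by zero to an element of $H^1(\R)$. On $I$,
\[
f_1^2+f_2^2=f^2,\qquad f_1'^2+f_2'^2=f'^2+\theta'^2f^2 .
\]
The functions $\varphi-\sigma\cos\theta$ and $\varphi'-\sigma'\cos\theta$ are $o(1)$ in $L^2(I)$, so $\dpr{f_1}\sigma$ and $\dpr{f_1}{\sigma'}$ are $o(1)$. Also $\varphi-\sigma\cos^2\theta$ is $o(1)$ in $L^\infty(I)$. Lemma \ref{key} now gives, uniformly in $f$,
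\[
\int_I(f'^2+f^2-2\varphi f^2)=Q(f_1)+\|f_2\|_{H^1(I)}^2+o(1)\ge c_0+o(1).
\]
For large $P$ this is at least $c_0/2$. Step 3 of the proof of Lemma \ref{key} then gives the periodic form of \eqref{coer}, with $c_0/2$ in place of $c_0$. \qed

\appendix

\section{The multiplier estimate}\label{app}

\begin{proof}[Proof of Lemma \ref{symbol}]
Let $q(\xi)=(m(0)-m(\xi))/a$, so that $p_\ep(k)=1+\ep^{-2}q(\ep k)$. For $|\xi|\le k_*$, Taylor's theorem and the evenness of $m$ give $q(\xi)\ge|m_2|\xi^2/(2a)$ and $|q(\xi)-\xi^2|\le C\xi^4$. For $|\xi|\ge k_*$ we have $q(\xi)\ge(m(0)-m_1)/a>0$. Hence $p_\ep\ge1$, and $1/q(\xi)-1/\xi^2$ is bounded on $\R\setminus\{0\}$. With $\xi=\ep k\ne0$,
\[
\Big|\frac1{p_\ep(k)}-\frac1{1+k^2}\Big|=\frac{\ep^2\,|q(\xi)-\xi^2|}{(\ep^2+q(\xi))(\ep^2+\xi^2)}\le\ep^2\Big|\frac1{q(\xi)}-\frac1{\xi^2}\Big|\le C\ep^2 .
\]
At $k=0$ the difference vanishes.
\end{proof}

\begin{thebibliography}{99}

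\bibitem{Be} T. B. Benjamin, \emph{The stability of solitary waves}, Proc. Roy. Soc. London A \textbf{328} (1972), 153--183.

\bibitem{Bo} J. L. Bona, \emph{On the stability theory of solitary waves}, Proc. Roy. Soc. London A \textbf{344} (1975), 363--374.

\bibitem{BK} T. Buckmaster and H. Koch, \emph{The Korteweg--de Vries equation at $H^{-1}$ regularity}, arXiv:1112.4657.

\bibitem{C} M. Cadiot, \emph{Constructive proofs of existence and stability of solitary waves in the Whitham and capillary-gravity Whitham equations}, arXiv:2403.18718.

\bibitem{EGW} M. Ehrnstr\"om, M. D. Groves and E. Wahl\'en, \emph{On the existence and stability of solitary-wave solutions to a class of evolution equations of Whitham type}, Nonlinearity \textbf{25} (2012), 2903--2936.

\bibitem{EK} M. Ehrnstr\"om and H. Kalisch, \emph{Traveling waves for the Whitham equation}, Differential Integral Equations \textbf{22} (2009), 1193--1210.

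\bibitem{ENW} M. Ehrnstr\"om, K. Nik and C. Walker, \emph{A direct construction of a full family of Whitham solitary waves}, arXiv:2204.03274.

\bibitem{FP} G. Friesecke and R. L. Pego, \emph{Solitary waves on FPU lattices: I. Qualitative properties, renormalization and continuum limit}, Nonlinearity \textbf{12} (1999), 1601--1627.

\bibitem{HSS} S. Hakkaev, M. Stanislavova and A. G. Stefanov, \emph{Existence and stability for the travelling waves of the Benjamin equation}, arXiv:2408.16715.

\bibitem{HM} M. Herrmann and A. Mikikits-Leitner, \emph{KdV waves in atomic chains with nonlocal interactions}, arXiv:1503.02307.

\bibitem{LZ} Z. Lin and C. Zeng, \emph{Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs}, Mem. Amer. Math. Soc. \textbf{275} (2022), no.~1347.

\bibitem{MV} F. Merle and L. Vega, \emph{$L^2$ stability of solitons for KdV equation}, Int. Math. Res. Not. (2003), no.~13, 735--753.

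\bibitem{Mi} R. M. Miura, \emph{Korteweg--de Vries equation and generalizations. I. A remarkable explicit nonlinear transformation}, J. Math. Phys. \textbf{9} (1968), 1202--1204.

\bibitem{Miz} T. Mizumachi, \emph{Asymptotic stability of $N$-solitons of the FPU lattices}, arXiv:0906.1320.

\bibitem{SW} A. Stefanov and J. D. Wright, \emph{Small amplitude traveling waves in the full-dispersion Whitham equation}, J. Dynam. Differential Equations \textbf{32} (2020), 85--99. We refer to the preprint of February 2018, arXiv:1802.10040.

\bibitem{TWW} T. Truong, E. Wahl\'en and M. H. Wheeler, \emph{Global bifurcation of solitary waves for the Whitham equation}, arXiv:2009.04713.

\bibitem{We} M. I. Weinstein, \emph{Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. \textbf{39} (1986), 51--67.

\bibitem{W} G. B. Whitham, \emph{Variational methods and applications to water waves}, Proc. Roy. Soc. London A \textbf{299} (1967), 6--25.

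\end{thebibliography}

\end{document}
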